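\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\bq}{\mathbf q}
\newcommand{\ldef}{\coloneqq}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}

\title{The zeta functions of lattices and virtually free groups,\\ and their functional equations}
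\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the spectral zeta function of every Cayley graph of an infinite virtually free or abelian group satisfies a bilinear functional equation of the type \(s\longleftrightarrow 1-s\). For the lattice \(\ZZ^d\) we find the equation in closed form. We show that for \(d\ge2\) it generates all algebraic relations between the two sides, so that no completion by gamma factors is symmetric. This answers a question of Friedli and Karlsson. The general equation comes from a self-duality of the generating function of the special values. In particular, we show that the minimal differential operator of the Green function of \(\ZZ^d\), for any generating set, is irreducible and equivalent to its adjoint.
\end{abstract}

\section{Introduction}

Classical analysis offers two models for a symmetry between \(s\) and \(1-s\). Riemann's equation \(\xi(s)=\xi(1-s)\) is linear, while Euler's reflection formula
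\[
\Gamma(s)\Gamma(1-s)=\frac{\pi}{\sin\pi s}
\]
is bilinear. For spectral zeta functions of graphs, the search has so far followed Riemann's model, and it has succeeded for the discrete line and the regular trees. We show that this model fails for every lattice \(\ZZ^d\) with \(d\geq 2\). Euler's model holds for all abelian and all virtually free groups, whatever the generating set.

\subsection*{Spectral zeta function of a Cayley graph}

Let \(X\) be the Cayley graph of an infinite group with respect to a finite symmetric generating set. Let \(\Delta\) be its combinatorial Laplacian and \(\mu\) the spectral measure of \(\Delta\) at a vertex \(\mathbf 0\). This is a probability measure on some interval \((0,R]\). Its support is infinite, since a polynomial of degree \(n\) in \(\Delta\), applied to \(\delta_{\mathbf 0}\), does not vanish at distance \(n\). The spectral zeta function and the generating function of its special values are
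\[
\zeta_X(s)\ldef\int\lambda^{-s}\,d\mu(\lambda)\quad(\re s\le0),
\qquad
g_X(x)\ldef\sum_{n\ge0}\frac{\zeta_X(-n)}{x^{n+1}}=\int\frac{d\mu(\lambda)}{x-\lambda}.
\]

Friedli and Karlsson \cite{FK17} proved that \(2^s\cos(\pi s/2)\zeta_\ZZ(s/2)\) is invariant under \(s\mapsto1-s\). They asked whether \(\zeta_{\ZZ^d}\) has such a completion when \(d>1\), and more generally which graphs have functional equations. Karlsson \cite{K20} posed the problem of finding the functional equations for \(\ZZ^d\) and for the regular trees. M\"uller \cite{M26} recently solved the case of the tree of degree \(q+1\): its zeta function \(\zeta_q\) has the symmetric completion
\begin{equation}\label{eq:Muller}
(q-1)^s\bigl(2(q+1)\zeta_q(s)-\zeta_q(s-1)\bigr).
\end{equation}
He deduced this from a symmetry of generating functions, and proposed virtually free groups as the next case.

\subsection*{Main results}

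As in \eqref{eq:Muller}, we complete \(\zeta_X\) by taking a linear combination of its translates.

\begin{theorem}\label{thm:main}
Let \(X\) be a Cayley graph of an infinite group that is virtually free or abelian. Then \(\zeta_X\) extends meromorphically to \(\CC\), and there is a polynomial \(p(x)=\sum p_jx^j\) such that
\[
\xi(s)\ldef\sum_j p_j\,\zeta_X(s-j)
\]
has the following properties. Its integer translates span a space of finite dimension \(r\ge1\) over \(\CC(s)\), and
\begin{equation}\label{eq:general}
\sum_{i,j=0}^{r-1}Q_{ij}(s)\,\xi(s+i)\,\xi(1-s+j)=\Pi(s)
\end{equation}
for a matrix \(Q\in\GL_r(\CC(s))\) and a rational function \(\Pi\) of \(e^{2\pi is}\). If the group is non-amenable, then \(\Pi=0\).
\end{theorem}

The functions \(\xi(s),\dots,\xi(s+r-1)\) are linearly independent over \(\CC(s)\) and \(Q\) is invertible, so the left side of \eqref{eq:general} cannot be simplified by recurrences. When \(r=2\) and \(\Pi=0\), the equation determines the vector \((\xi(1-s),\xi(2-s))\) linearly from \((\xi(s),\xi(s+1))\), up to a scalar factor. This is the situation of the regular tree.

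For the standard lattice the equation has a closed form. For a vertex \(v\) of the unit cube \(\{0,1\}^d\), let \(|v|\) be the sum of its coordinates and \(\bar v\) the opposite vertex. Put
\[
\zeta(s,v)\ldef\langle\Delta^{-s}\delta_{\mathbf 0}\mid\delta_v\rangle,
\qquad
\Lambda(s,v)\ldef(2\pi)^s\,\Gamma(s)\,\zeta(s,v).
\]

\begin{theorem}\label{thm:lattice}
For every \(d\ge1\), we have the identity of meromorphic functions
\begin{equation}\label{eq:lattice}
\sum_{v\in\{0,1\}^d}(s-|v|)\,\Lambda(s,v)\,\Lambda(d-s,\bar v)=\frac{\pi}{\sin\pi(s-d/2)}.
\end{equation}
\end{theorem}

By Lemma~\ref{lem:simple}, each \(\zeta(s,v)\), and each integer translate of it, is a \(\CC(s)\)-linear combination of \(\zeta_{\ZZ^d}(s),\dots,\zeta_{\ZZ^d}(s+d-1)\). Thus \eqref{eq:lattice} is a relation of the form \eqref{eq:general} between the \(2d\) functions
\begin{equation}\label{eq:2d}
\zeta_{\ZZ^d}(s+j),\qquad\zeta_{\ZZ^d}(1-s+j)\qquad(0\le j<d).
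\end{equation}
For the square lattice it reads
\begin{equation}\label{eq:square}
\zeta_{\ZZ^2}(s)\,\zeta_{\ZZ^2}(-s)-32\,\zeta_{\ZZ^2}(1+s)\,\zeta_{\ZZ^2}(1-s)=\frac{2}{\pi^2s^2}.
\end{equation}

There is no other relation, even if all the usual completing factors are allowed. Call a non-zero meromorphic function \(h\) a \emph{completing factor} if \(h(s+m)/h(s)\in\CC(s)\) for some integer \(m\ge1\). Examples are rational functions, exponentials, functions with an integer period, and \(\Gamma(as+b)\) with \(a\in\QQ^*\). Let \(\cK\) be the field generated by all completing factors.

\begin{theorem}\label{thm:unique}
Let \(d\ge2\).
\begin{enumerate}
\item[(i)] Every polynomial relation over \(\cK\) between the functions \eqref{eq:2d} is a multiple of \eqref{eq:lattice}.
\item[(ii)] No non-zero \(\cK\)-linear combination \(\xi\) of integer translates of \(\zeta_{\ZZ^d}\) satisfies \(\xi(c-s)=\xi(s)\), for any \(c\in\CC\).
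\end{enumerate}
\end{theorem}

Part (i) solves Karlsson's problem for \(\ZZ^d\). Part (ii) gives a negative answer to the question of Friedli and Karlsson on linear completions; their normalization corresponds to \(c=1/2\).

Theorem~\ref{thm:main} comes from a symmetry of \(g_X\). For a series \(g\in\CC((1/x))\), let \(E(g)\) be the differential module spanned over \(\CC(x)\) by \(g\) and its derivatives.

\begin{theorem}\label{thm:selfdual}
For \(X\) as in Theorem~\ref{thm:main}, the module \(E(g_X)\) is finite-dimensional, semisimple, and isomorphic to its dual. If the group is \(\ZZ^d\), with any generating set, then it is simple.
\end{theorem}

\subsection*{The connection with lattice Green functions and period relations}

For \(\ZZ^d\), Theorem~\ref{thm:selfdual} says that the minimal differential operator of the lattice Green function is irreducible and equivalent to its adjoint. This had been observed by computer algebra for a number of particular lattices \cite{BHMW14,ZHM15}. Our proof uses Hodge theory and requires no genericity assumption. The interpretation of such Green functions as periods attached to a logarithmic form is standard; see \cite{DK11}. For virtually free groups, the algebraicity of \(g_X\) is classical but does not imply self-duality. We use instead the algebraicity of the determinant, due to Kontsevich \cite{Kon11} and Kassel--Reutenauer \cite{KR14}.

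The principle that a duality yields bilinear relations between integrals goes back to Riemann. Its twisted form is due to Cho and Matsumoto \cite{CM95}, and Fres\'an, Sabbah and Yu \cite{FSY23} applied it to integer moments of Bessel functions. The passage from differential to difference equations is the algebraic Mellin transform of Loeser and Sabbah \cite{LS91}; see also \cite{BV21}. We give a direct version of these arguments in Section~\ref{sec:transfer}.

Like Legendre's relation, equation \eqref{eq:lattice} has arithmetic consequences.

\begin{corollary}\label{cor:values}
Let \(d\ge3\), and consider the values \(\zeta(1,v)\) of the Green function of \(\ZZ^d\) on the unit cube. If \(d\) is odd, then \(\pi^{1-d}\) is a rational quadratic form in these values. If \(d\) is even, then \(\pi^{-d/2}\) is a rational linear form in them. In particular, at least one of them is transcendental.
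\end{corollary}

For \(d=3\), with \(a=\zeta(1,\mathbf 0)\) and \(b=\zeta(1,(1,1,0))\), we obtain \(a(5a-12b)=3/(2\pi^2)\), a relation known from \cite{GB00}.

\subsection*{Further perspectives}

Our results do not cover virtually abelian groups in general. Their Green functions may involve integrals of the third kind, and then \(E(g_X)\) need not be semisimple. It would be interesting to find the right form of \eqref{eq:general} in that case, and to have a closed formula for \(Q\) in terms of a graph of finite groups.

\section{The heat kernel and the functional equation on \(\ZZ^d\)}\label{sec:lattice}

\subsection{A recursive relation}

The heat kernel of \(\ZZ^d\), between \(\mathbf 0\) and a vertex of the unit cube with \(|v|=k\), is
\[
K_k(t)=e^{-2dt}I_0(2t)^{d-k}I_1(2t)^k .
\]
On vectors \(u=(u_0,\dots,u_d)\), viewed as functions of \(|v|\) on the cube, define
\[
(Nu)_k\ldef ku_k,\qquad
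(Lu)_k\ldef2du_k-2(d-k)u_{k+1}-2ku_{k-1},\qquad
\langle u,w\rangle\ldef\sum_k\binom dk u_kw_{d-k}.
\]
The operator \(L\) is twice the Laplacian of the cube graph. Its eigenvalues are \(0,4,\dots,4d\), and its kernel is spanned by \(\one=(1,\dots,1)\). Since \(v\mapsto\bar v\) is an automorphism of the cube,
\begin{equation}\label{eq:adjoint}
\langle Lu,w\rangle=\langle u,Lw\rangle,\qquad\langle Nu,w\rangle=\langle u,(d-N)w\rangle .
\end{equation}
The identities \(I_0'=I_1\) and \(I_1'(t)=I_0(t)-I_1(t)/t\) give, for \(K=(K_0,\dots,K_d)\),
\begin{equation}\label{eq:heat}
tK'=-(N+tL)K.
\end{equation}

Let \(Z=(\zeta_0,\dots,\zeta_d)\), where \(\zeta_{|v|}(s)=\zeta(s,v)\). For \(0<\re s<d/2\), put
\[
F(s)\ldef\Gamma(s)Z(s)=\int_0^\infty K(t)\,t^{s-1}dt .
\]
As \(t\to\infty\) we have \(K(t)\sim(4\pi t)^{-d/2}\sum_{n\ge0}c_nt^{-n}\), with \(c_n\in\QQ^{d+1}\) and \(c_0=\one\). Hence \(F\) continues meromorphically to \(\CC\). In \(\re s>0\) it has only simple poles, at the points \(d/2+n\), with residues \(-(4\pi)^{-d/2}c_n\).

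Since \(L\one=0\), the integral \(\int_0^\infty LK(t)\,t^sdt\) is holomorphic for \(-1<\re s<d/2\). It equals \(LF(s+1)\) there, by analytic continuation. Integrating \eqref{eq:heat} by parts therefore gives
\begin{equation}\label{eq:rec}
(s-N)F(s)=LF(s+1),\qquad\text{that is,}\qquad(1-N/s)Z(s)=LZ(s+1).
\end{equation}
In particular, by \eqref{eq:adjoint},
\begin{equation}\label{eq:linear}
\langle(s-N)F(s),\one\rangle=0 .
\end{equation}

The vector \(Y\ldef LZ\) takes values in the \(d\)-dimensional space \(\operatorname{im}L\), and
\begin{equation}\label{eq:system}
Y(s)=A(s)Y(s+1),\qquad A(s)\ldef L(1-N/s)^{-1}\big|_{\operatorname{im}L}.
\end{equation}
The matrix \(A(\infty)\) is invertible, with eigenvalues \(4,8,\dots,4d\). The vector \(Z(s)\) is recovered from \(Y(s+1)\) by \eqref{eq:rec}. By the spectral theorem, \(Z\) is bounded on vertical strips in \(\re s\le0\). By \eqref{eq:system}, it is therefore bounded at infinity in every vertical strip.

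\subsection{Proof of Theorem~\ref{thm:lattice}}

Let \(\Phi(s)\ldef\langle(s-N)F(s),F(d-s)\rangle\), so that the left side of \eqref{eq:lattice} is \((2\pi)^d\Phi(s)\). By \eqref{eq:adjoint} and \eqref{eq:rec},
\begin{equation}\label{eq:antiperiodic}
\begin{aligned}
\Phi(s)&=\langle F(s+1),LF(d-s)\rangle\\
&=\langle F(s+1),(d-s-1-N)F(d-s-1)\rangle=-\Phi(s+1).
\end{aligned}
\end{equation}
In the strip \(-1/2\le\re s-d/2<1/2\), both \((s-N)F(s)\) and \(F(d-s)\) are holomorphic except at \(s=d/2\). Write
\[
F(d/2+\varepsilon)=-\rho\,\one/\varepsilon+w+O(\varepsilon),\qquad\rho=(4\pi)^{-d/2}.
\]
The constant term of \eqref{eq:linear} gives \(\langle(d/2-N)w,\one\rangle=2^d\rho\). Equation \eqref{eq:linear} also allows us to remove from \(F(d-s)\) its polar part, which is a multiple of \(\one\). Hence
\[
\Phi(d/2+\varepsilon)=-\frac\rho\varepsilon\langle(d/2-N)\one,w\rangle+O(1)
=\frac\rho\varepsilon\langle\one,(d/2-N)w\rangle+O(1)
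=\frac{(2\pi)^{-d}}{\varepsilon}+O(1).
\]
The difference of the two sides of \eqref{eq:lattice} is thus entire and antiperiodic. It tends to \(0\) at infinity in the strip, since \(Z\) is bounded there and \(\Gamma\) decays. By Liouville's theorem it vanishes.\hfill\(\square\)

\medskip
For \(d=2\), equations \eqref{eq:rec} and \eqref{eq:linear} give \(\zeta_1(s)=\zeta_0(s)-\zeta_0(s-1)/4\) and \(s\zeta_0+2(s-1)\zeta_1+(s-2)\zeta_2=0\). Substituting these in \eqref{eq:lattice} and replacing \(s\) by \(s+1\) yields \eqref{eq:square}. Substituting them in \eqref{eq:rec} yields
\begin{equation}\label{eq:rec2}
(s-1)^2\zeta_0(s-1)=(12s^2-12s+4)\,\zeta_0(s)-32s^2\,\zeta_0(s+1).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
If \(d\) is even, the residue of \eqref{eq:lattice} at \(s=1\) gives
\[
\langle(1-N)Z(1),c_{d/2-1}\rangle=\pm\pi^{-d/2}.
\]
Let \(d\) be odd. Then \(F\) is regular at the positive integers, and \(\langle(n-N)\one,\one\rangle=2^d(n-d/2)\ne0\) for every integer \(n\). So \eqref{eq:rec} and \eqref{eq:linear} determine \(F(n+1)\) from \(F(n)\) through a rational matrix, for \(n\geq 1\). Hence \(\Phi(1)=\pm\pi(2\pi)^{-d}\) is a rational quadratic form in \(F(1)=Z(1)\).
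\end{proof}

\section{From the generating function to the functional equation}\label{sec:transfer}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:selfdual}. Non-amenable groups have a spectral gap \cite{Kes59}, so it suffices to prove the following.

\begin{proposition}\label{prop:transfer}
Let \(X\) be any infinite Cayley graph such that \(E(g_X)\) is finite-dimensional, semisimple and self-dual. Then \(\zeta_X\) is meromorphic and satisfies \eqref{eq:general}, with \(p,r,Q,\Pi\) as in Theorem~\ref{thm:main}. If \(\Delta\) has a spectral gap, then \(\Pi=0\).
\end{proposition}

Write \(g=g_X\), \(\zeta=\zeta_X\) and \(E=E(g)\). A \emph{difference module} is a finite-dimensional \(\CC(s)\)-vector space with a bijective semilinear action of the shift \(\tau\colon s\mapsto s+1\). If \(M\) is a difference module of functions, we put \(M'\ldef\{\varphi(1-s):\varphi\in M\}\).

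\subsection{The Mellin transform and the completion}

Let \(\cO=\CC[x,x^{-1}]\) and \(\vartheta u\ldef(xu)'\). Let \(\cD\) be the ring of differential operators generated by \(\cO\) and \(\vartheta\); its defining relation is \(\vartheta x=x(\vartheta+1)\). It also acts on functions of \(s\) defined in some left half-plane, by
\[
(\vartheta\varphi)(s)=s\varphi(s),\qquad(x\varphi)(s)=\varphi(s-1).
\]
For \(P\in\cD\) and large \(n\), the coefficient of \(x^{-n-1}\) in \(Pg\) is \((P\zeta)(-n)\). Moreover \(P\zeta=O(|s|^kR^{-\re s})\) in a left half-plane, for some \(k\). By Carlson's theorem, \(P\zeta=0\) if and only if \(Pg\in\cO\). We obtain a \(\cD\)-linear map
\[
\cD g\longrightarrow\cD\zeta,\qquad u=Pg\longmapsto\hat u\ldef P\zeta,
\]
whose kernel is \(\cD g\cap\cO\).

Some \(P\ne0\) annihilates \(g\), so \(\zeta\) satisfies a linear recurrence with polynomial coefficients. This continues \(\zeta\) to \(\CC\). In each vertical strip, the continuation has finitely many poles and polynomial growth.

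Write \(E=\bigoplus E_i\) with \(E_i\) simple. Since \(\cD/\cD P\) has finite length for \(P\ne0\), each \(E_i\) contains a simple \(\cD\)-submodule \(\cE_i\), and then \(E_i=\CC(x)\cE_i\). Choose a polynomial \(p\ne0\) with \(pg\in\bigoplus\cE_i\). The submodule \(\cD pg\) has a complement in the semisimple module \(\bigoplus\cE_i\). This complement is zero, because \(\cD pg\) spans \(E\) over \(\CC(x)\). Hence
\[
\cD pg=\bigoplus\cE_i .
\]
We set \(\xi\ldef\widehat{pg}\). It is non-zero because \(\mu\) has infinite support.

A trivial summand \(E_i\) contains a non-zero constant, so it equals \(\CC(x)\), and then \(\cE_i=\cO\). There is at most one such summand, and there is one whenever \(E\cap\cO\ne0\). We discard it. The map \(u\mapsto\hat u\) is injective on the sum of the remaining \(\cE_i\), which are therefore torsion-free over \(\CC[\vartheta]\). The span \(M\) of the translates of \(\xi\) decomposes as
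\[
M=\bigoplus M_i,\qquad M_i\ldef\CC(s)\,\widehat{\cE_i}.
\]
Each \(M_i\) is a simple difference module, since a non-zero submodule meets \(\widehat{\cE_i}\) and so contains it. Finally, self-duality gives a permutation \(i\mapsto i^*\) of the remaining indices with \(E_{i^*}\cong E_i^\vee\).

\subsection{Proof of Proposition~\ref{prop:transfer}}

Fix \(i\). There is a non-zero \(\beta\in E_i\otimes_{\CC(x)}E_{i^*}\) whose derivative is zero. Torsion-free \(\cO\)-modules are flat, so \(\cE_i\otimes_\cO\cE_{i^*}\) is a subspace of this tensor product. It is stable under differentiation and contains \(a\beta\) for some polynomial \(a\neq0\). Differentiating \(\deg a\) times, we see that it contains \(\beta\).

Let \(\cT\ldef\cE_i\otimes_\CC\cE_{i^*}\). Write \(x,y\) for the variables of the two factors, and put
\[
\Theta\ldef\vartheta_x+\vartheta_y-1=x\partial_x+y\partial_y+1 .
\]
Then
\begin{equation}\label{eq:commute}
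(\Theta-1)(x-y)=(x-y)\,\Theta .
\end{equation}
We have \(\cT/(x-y)\cT=\cE_i\otimes_\cO\cE_{i^*}\), and \(\Theta-1\) acts on this quotient as \(x\,d/dx\). So if \(B\in\cT\) lifts \(\beta\), there is \(C\in\cT\) with
\begin{equation}\label{eq:BC}
(\Theta-1)B=(x-y)\,C .
\end{equation}

Define
\[
\kappa\colon\cT\to M_i\otimes_{\CC(s)}M_{i^*}',\qquad u\otimes v\mapsto\hat u(s)\otimes\hat v(1-s).
\]
The quotient \(\cT/\Theta\cT\) is a tensor product of two torsion-free \(\CC[s]\)-modules, and \(\kappa\) induces its localization map. Hence \(\ker\kappa=\Theta\cT\). Put \(\bq_i\ldef\kappa(C)\).

\emph{The tensor \(\bq_i\) is non-zero.} Otherwise \(C=\Theta C_1\), and \eqref{eq:commute} and \eqref{eq:BC} give
\[
(\Theta-1)\bigl(B-(x-y)C_1\bigr)=0 .
\]
Now \(\cT\) is a union of free \(\CC[\vartheta_x,\vartheta_y]\)-modules, so \(\Theta-1\) is injective. Thus \(B=(x-y)C_1\) and \(\beta=0\), a contradiction.

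\emph{The tensor \(\bq_i\) is fixed by \(\tau\).} The map \(u\otimes v\mapsto\hat u(s+1)\otimes\hat v(1-s)\) kills \((\Theta-1)\cT\). It sends \(xC\) to \(\bq_i\) and \(yC\) to \(\tau\bq_i\). The claim follows from \eqref{eq:BC}.

So \(\bq_i\) defines a non-zero morphism \((M'_{i^*})^\vee\to M_i\) of simple difference modules, which must be an isomorphism. Consequently \(\sum_i\bq_i\in M\otimes M'\) is non-degenerate and fixed by \(\tau\). Let \(r=\dim M\), and let \(Q\) be the matrix of this tensor in the bases \(\xi(s+j)\) and \(\xi(1-s+j)\), \(0\le j<r\). Then \(Q\) is invertible, and the left side \(\Pi\) of \eqref{eq:general} has period \(1\). As \(\Pi\) has finitely many poles and polynomial growth in a period strip, it is a rational function of \(e^{2\pi is}\).

Suppose finally that \(\mu\) is supported in \([\lambda_0,R]\) with \(\lambda_0>0\). Let \(\gamma\) be a positively oriented circle around \([\lambda_0,R]\) in the right half-plane. Then
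\[
\hat u(s)=\frac1{2\pi i}\int_\gamma x^{-s}u(x)\,dx\qquad(u\in\cD g),
\]
since both sides are \(\cD\)-linear and agree for \(u=g\). Take two disjoint such circles \(\gamma,\gamma'\). Near \(\gamma\times\gamma'\), the function \(H=B/(x-y)\) is holomorphic, and \(C=\Theta H\) by \eqref{eq:commute} and \eqref{eq:BC}. Up to the factor \((2\pi i)^{-2}\), the contribution of \(\bq_i\) to \(\Pi\) is
\[
\int_\gamma\int_{\gamma'}x^{-s}y^{s-1}\,\Theta H\,dy\,dx
=\bigl(s+(1-s)-1\bigr)\int_\gamma\int_{\gamma'}x^{-s}y^{s-1}H\,dy\,dx=0,
\]
by integration by parts.\hfill\(\square\)

\section{The self-duality of the generating function}

We now prove Theorem~\ref{thm:selfdual}. In both cases the minimal operator of \(g_X\) has regular singularities. It therefore suffices to prove the assertions for its monodromy representation, that is, for the span of the analytic continuations of \(g_X\).

\subsection{Virtually free groups}

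We use the following result \cite[Theorem 1.1]{KR14}. Let \(\mathsf M\) be a square matrix over the rational group algebra of a finitely generated free group, and let \(a_k\) be the coefficient of the identity in \(\operatorname{Tr}\mathsf M^k\). Then \(P(t)=\exp\sum_{k\ge1}a_kt^k/k\) is algebraic.

Take a free subgroup of finite index \(n\). The Laplacian is an \(n\times n\) matrix over its integral group ring, and \(a_k=n\,\zeta_X(-k)\). Hence \(D(x)\ldef x^n/P(1/x)\) is algebraic, and
\[
n\,g_X=D'/D .
\]
Let \(\mathcal C\) be the compact Riemann surface of a Galois closure of \(\CC(x,D)\) over \(\CC(x)\), and let \(\mathcal G\) be its Galois group. The monodromy representation is the complex span \(V\) of the conjugates \(\sigma g_X\), \(\sigma\in\mathcal G\).

Taking the residues of \(nv\,dx\) defines a \(\mathcal G\)-equivariant map \(V\to\operatorname{Div}(\mathcal C)\otimes\CC\), which sends \(\sigma g_X\) to \(\operatorname{div}(\sigma D)\). This map is injective. Indeed, the linear relations between these divisors are spanned by relations \(\sum m_\sigma\operatorname{div}(\sigma D)=0\) with integer coefficients. For such a relation, \(\prod(\sigma D)^{m_\sigma}\) is constant, so \(\sum m_\sigma\,\sigma g_X=0\).

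Thus \(V\) is a representation of a finite group defined over \(\QQ\). It is therefore semisimple and self-dual.\hfill\(\square\)

\subsection{Abelian groups}

Write \(\operatorname{CT}\) for the constant term of a Laurent polynomial.

\begin{proposition}\label{prop:Laurent}
Let \(d\geq1\), and let \(f\in\CC[z_1^{\pm1},\dots,z_d^{\pm1}]\) have the origin in the interior of its Newton polytope. Put \(g_f(x)=\sum_{n\ge0}\operatorname{CT}(f^n)x^{-n-1}\). Then \(E(g_f)\) is finite-dimensional, simple and self-dual.
\end{proposition}

This implies the abelian case of Theorem~\ref{thm:selfdual}. Write the group as \(\ZZ^d\times A\) with \(A\) finite. By Fourier transform, \(g_X\) is the average of the series \(g_{f_\psi}\) over the characters \(\psi\) of \(A\), where \(f_\psi=\sum(1-\psi(a)z^v)\) and the sum runs over the generators \((v,a)\).

Each \(f_\psi\) is real on the unit torus, so its support is symmetric. If \(f_\psi\) is constant, then \(E(g_{f_\psi})=\CC(x)\). Otherwise the proposition applies in the lattice generated by the support. So \(E(g_X)\) is a submodule of a sum of simple self-dual modules, and is itself a direct sum of such modules. If \(A\) is trivial, it is simple.

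\begin{proof}[Proof of Proposition~\ref{prop:Laurent}]
Let \(T=(\CC^*)^d\) and
\[
\omega=(2\pi i)^{-d}\,d\log z_1\wedge\dots\wedge d\log z_d .
\]
Choose a smooth projective compactification \(\overline T\), with simple normal crossing boundary, on which \(f\) extends to a morphism to \(\mathbb P^1\). The form \(\omega\) has at most logarithmic poles along the boundary.

\emph{Step 1: the poles of \(\omega\) lie over \(\infty\).} Let \(\Sigma\) be a polar component. Some \(z_i\) has non-zero order along \(\Sigma\). After a monomial change of coordinates, \(z_1\) has order \(m>0\) and \(z_2,\dots,z_d\) have order \(0\). The residue of \(\omega\) is non-zero and proportional to \(\bigwedge_{i\ge2}d\log z_i\). So \(z_2,\dots,z_d\) are algebraically independent on \(\Sigma\). The order of \(f\) along \(\Sigma\) is then \(m\) times the least exponent of \(z_1\) in \(f\), which is negative.

\emph{Step 2: \(g_f\) is a period.} Let \(S\subset\CC\) be the set of regular values of \(f\) on \(\overline T\). Put \(U=f^{-1}(S)\), with fibres \(U_x\). Then \(\HH=R^{d-1}f_*\RR\) is a polarized variation of Hodge structure on \(S\). By Step 1, \(\omega=df\wedge\eta\) on \(U\), where \(\eta\) is an algebraic family of holomorphic \((d-1)\)-forms on the fibres. We view \(\eta\) as a section of the bundle attached to \(\HH_\CC\).

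The map \(H^d(\overline T)\to H^d(T)\) is zero, since these spaces are pure of weights \(d\) and \(2d\). So the unit torus is rationally null-homologous in \(\overline T\). For large \(|x|\), the Gysin sequence shows that it is homologous in \(\overline T\setminus U_x\) to the tube over a class \(\gamma\in H_{d-1}(U_x,\QQ)\). The form \(\omega/(x-f)\) is holomorphic on \(\overline T\setminus U_x\) by Step 1, and its integral over the unit torus is \(g_f(x)\). Hence
\[
g_f(x)=\pm2\pi i\int_\gamma\eta_x .
\]
The Gauss--Manin connection has regular singularities and \(g_f\ne0\). It is thus enough to show that \(\eta\) takes its values in an irreducible self-dual local subsystem \(\WW\subset\HH_\CC\); the monodromy representation of \(g_f\) is then \(\WW^\vee\).

We use three facts from Hodge theory.
\begin{itemize}
\item[(a)] \(\HH_\CC\) is a direct sum of irreducible local systems \(\WW_k\), each compatible with the Hodge decomposition. The polarization gives \(\overline{\WW_k}\cong\WW_k^\vee\). See \cite[Proposition 1.13]{De87}.
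\item[(b)] For a smooth variety of dimension \(d\), the space \(F^dH^d\) is the space of \(d\)-forms with logarithmic poles at infinity. The weights of \(H^d\) are at most \(2d\), and \(\Gr^W_{2d}H^d\) has type \((d,d)\). See \cite[\S3.2]{De71}.
\item[(c)] \(H^1(S,\HH)\) has a mixed Hodge structure, functorial in \(\HH\), for which the Leray inclusion \(H^1(S,\HH)\subset H^d(U,\RR)\) is a morphism. See \cite[\S\S13--15]{Z79}.
\end{itemize}
Let \(\mathcal A\) be the algebra of flat endomorphisms of \(\HH_\CC\) that preserve the Hodge decomposition. It is stable under complex conjugation.

\emph{Step 3: for each \(a\in\mathcal A\) there is \(\chi(a)\in\CC\) with \(a\eta=\chi(a)\eta\).} The adjoint \(a^*\) for the Hodge metric is also the adjoint for the flat Hermitian polarization. So \(\operatorname{tr}(a^*a)\) is constant, and the norm of \(a\) is bounded on \(S\). On holomorphic \((d-1)\)-forms, the Hodge norm is the \(L^2\)-norm.

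Write \(df\wedge a\eta=h\,\omega\), with \(h\) holomorphic on \(U\cap T\). Fubini's theorem gives, as \(\varrho\to\infty\),
\begin{equation}\label{eq:L2}
\int_{|f|\le\varrho}|h|^2|\omega|^2\le\mathrm{const}\cdot\int_{|f|\le\varrho}|\omega|^2=O(\log^d\varrho).
\end{equation}
For the last bound, cover \(\overline T\) by finitely many small charts. If a coordinate hyperplane \(y_i=0\) is a pole of \(\omega\), then \(y_i\) divides \(1/f\) by Step 1. So \(|y_i|\ge\mathrm{const}/\varrho\) on the domain of integration, and the integral in \(y_i\) is \(O(\log\varrho)\).

By \eqref{eq:L2}, \(h\) is locally square integrable on \(T\), so it extends holomorphically to \(T\). For some \(c>0\) and all large \(\varrho\), the domain of integration contains the product of the annuli \(\varrho^{-c}\le|z_i|\le\varrho^c\). On this product the monomials are orthogonal, and the norm of a non-constant monomial grows at least like a positive power of \(\varrho\). Hence \(h\) is constant.

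\emph{Step 4: \(\chi(\bar a)=\overline{\chi(a)}\).} By (b), the restriction \(H^d(U)\to H^d(U\cap T)\) is injective on \(F^d\). Its kernel is a mixed Hodge structure with \(F^d=0\), so it lies in \(W_{2d-1}\).

The class of \(\omega\) on \(T\) is integral. Its restriction to \(U\cap T\) is thus a real element of \(F^d\), non-zero by (b). It does not lie in \(W_{2d-1}\), because \(F^d\cap\overline{F^d}\cap W_{2d-1}=0\). It follows that the image of \([\omega]\) in \(\Gr^W_{2d}H^d(U)\) is real and non-zero.

The class \([\omega]\) lies in \(H^1(S,\HH_\CC)\), where it is represented by \(dx\otimes\eta\). So \(a[\omega]=\chi(a)[\omega]\). If \(a\) is real, then by (c) it acts on \(\Gr^W_{2d}H^1(S,\HH)\), with a real eigenvector of eigenvalue \(\chi(a)\). Hence \(\chi(a)\) is real. The claim follows by linearity.

\emph{Step 5: conclusion.} Let \(e_k\in\mathcal A\) be the projections of the decomposition (a). Each \(\chi(e_k)\) is \(0\) or \(1\), and their sum is \(1\). Choose \(k\) with \(\chi(e_k)=1\). By Step 4, also \(\chi(\bar e_k)=1\). So \(\eta\) takes its values both in \(\WW_k\) and in \(\overline{\WW_k}\). By irreducibility, \(\WW_k=\overline{\WW_k}\cong\WW_k^\vee\).
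\end{proof}

\section{Uniqueness of the functional equation on \(\ZZ^d\)}

In this section we prove Theorem~\ref{thm:unique}. We return to the notation of Section~\ref{sec:lattice}, and let \(M\) be the \(\CC(s)\)-span of the integer translates of \(\zeta_0=\zeta_{\ZZ^d}\).

We use the Galois theory of difference equations \cite[Chapter 1]{PS97}. The tensor category generated by a difference module over \(\CC(s)\) is equivalent to the category of representations of its Galois group \(G\), and \(G/G^\circ\) is cyclic \cite[Proposition 1.20]{PS97}.

\subsection{The Galois group}

\begin{lemma}\label{lem:simple}
The difference module \(M\) is simple of dimension \(d\), and it contains \(\zeta_0,\dots,\zeta_d\).
\end{lemma}

\begin{proof}
The system \eqref{eq:heat} is the \(d\)-th symmetric power of Bessel's equation of order \(0\), twisted by \(e^{-2dt}\). The differential Galois group of Bessel's equation is \(\SL_2\) \cite{Kol68}. So \eqref{eq:heat} is an irreducible connection without singularities on \(\CC^*\), and it presents a simple module over \(\CC[t^{\pm1}]\langle t\partial_t\rangle\).

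Rename \(t\) as \(\tau\) and \(t\partial_t\) as \(-s\). Then \eqref{eq:heat} becomes the first relation in \eqref{eq:rec}. After tensoring with \(\CC(s)\), a simple module is simple or zero. Up to the twist by \(\Gamma(s)\), the result is the \(d\)-dimensional module defined by \eqref{eq:system}, which is therefore simple. It maps onto the span of \(\zeta_0,\dots,\zeta_d\), and this span contains \(M\neq0\).
\end{proof}

Since \(A(\infty)\) has distinct eigenvalues, \(M\) splits over \(\CC((1/s))\) into \(d\) lines, with generators \(e_j\) such that
\begin{equation}\label{eq:lines}
\tau e_j=r_je_j,\qquad r_j(\infty)=1/(4j)\qquad(1\le j\le d).
\end{equation}
The value at infinity of the multiplier of such a line does not depend on the generator.

\begin{lemma}\label{lem:Galois}
Let \(d\ge2\), \(m\ge1\) and \(\sigma=\tau^m\). The Galois group \(G\subset\GL_d\) of \(M\), viewed as a \(\sigma\)-module, contains \(\SL_d\).
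\end{lemma}

\begin{proof}
The lines \eqref{eq:lines} are pairwise non-isomorphic for \(\sigma\). A \(\sigma\)-stable subspace of \(M\) thus becomes a sum of some of them, and so is \(\tau\)-stable. Hence \(G\) is irreducible.

Every object of the tensor category generated by \(M\) splits over \(\CC((1/s))\) into lines, whose multipliers have values at infinity in \(\QQ_{>0}\). This has two consequences.

First, \(G\) is connected. Otherwise the category would contain a non-trivial module of rank one and finite order. Its multiplier has total order zero on every coset of \(m\ZZ\), so it has the form \(\epsilon\,b(s+m)/b(s)\) with \(b\in\CC(s)\). Here \(\epsilon\) must be a root of unity other than \(1\), which contradicts \(\epsilon\in\QQ_{>0}\).

Second, the values at infinity define a grading compatible with morphisms and tensor products. So in a suitable basis, \(G\) contains the matrix \(\operatorname{diag}(\phi(4j)^{m})_{1\le j\le d}\) for every homomorphism \(\phi\colon\QQ_{>0}\to\CC^*\).

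If \(d=2\), we are done, since a connected irreducible subgroup of \(\GL_2\) contains \(\SL_2\). If \(d\ge3\), choose an odd prime \(\ell\) with \(d/2<\ell\le d\). It divides exactly one of the numbers \(4j\). Taking \(\phi\) to factor through the \(\ell\)-adic valuation, we see that the Lie algebra \(\mathfrak g\) of \(G\) contains an elementary diagonal matrix, say \(E_{11}\).

We conclude by an argument of Kostant; see \cite[Chapter 1]{Ka90}. Decompose \(\mathfrak g\) under \(\operatorname{ad}E_{11}\), and let \(\mathfrak g_-\) be its intersection with the span of the \(E_{j1}\), \(j>1\). If \(v_1\) is the first basis vector, then \(\CC v_1+\mathfrak g_-v_1\) is stable under \(\mathfrak g\). By irreducibility, \(\mathfrak g\) contains every \(E_{j1}\). Dually it contains every \(E_{1j}\), and so it contains \(\mathfrak{sl}_d\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}(i)}

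Consider the tensor
\[
\bq\ldef\prod_{j=1}^{d-1}(j-s)\sum_k\binom dk(s-k)\,\zeta_k(s)\otimes\zeta_{d-k}(d-s)\in M\otimes M'.
\]
By Euler's reflection formula, \eqref{eq:lattice} says that its value as a function is
\[
h_0(s)\ldef(2\pi)^{-d}\frac{\sin\pi s}{\sin\pi(s-d/2)}\ne0 .
\]
The computation \eqref{eq:antiperiodic} uses only the linear relations \eqref{eq:rec}, so it shows that \(\tau\bq=\bq\). By Lemma~\ref{lem:simple}, \(\bq\) identifies \(M'\) with \(M^\vee\).

Take a polynomial relation over \(\cK\). After clearing denominators, its coefficients lie in \(\CC(s)[h_1,\dots,h_n]\) for some completing factors \(h_i\). Choose \(\sigma=\tau^m\) such that every \(\sigma h_i/h_i\) is rational. With indeterminates \(H_i\), put
\[
\mathcal B=\CC(s)[H_0^{\pm1},H_1,\dots,H_n],\qquad
\sigma H_i=\frac{\sigma h_i}{h_i}H_i,\qquad
\mathcal S=\mathcal B\otimes\operatorname{Sym}(M\oplus M').
\]
Let \(I\) be the kernel of the evaluation map from \(\mathcal S\) to meromorphic functions. It is a \(\sigma\)-stable ideal containing \(\bq-H_0\).

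The Galois group of \(M\oplus\bigoplus_i\CC(s)H_i\) is a subgroup of \(G\times(\CC^*)^{n+1}\) that maps onto \(G\). By Lemma~\ref{lem:Galois}, its commutator subgroup is \(\SL_d\times1\). We apply the equivalence with representations, and denote images by a subscript \(0\). Then
\[
\mathcal S_0=\mathcal B_0\otimes\CC[v_1,\dots,v_d,w_1,\dots,w_d],\qquad\bq_0=\textstyle\sum v_iw_i .
\]
The group \(\SL_d\) acts trivially on \(\mathcal B_0\) and preserves the ideal \(I_0\).

Rescaling \(w\) by \(H_0\) identifies \(\mathcal S_0/(\bq_0-H_0)\) with \(\mathcal B_0\otimes\CC[\mathcal Q]\), where \(\mathcal Q\) is the quadric \(\sum v_iw_i=1\). Since \(d\ge2\), the group \(\SL_d\) acts transitively on \(\mathcal Q\). So every \(\SL_d\)-stable ideal of \(\mathcal B_0\otimes\CC[\mathcal Q]\) is extended from \(\mathcal B_0\).

It follows that \(I_0\) is generated by \(\bq_0-H_0\) and \(I_0\cap\mathcal B_0\). Hence \(I\) is generated by \(\bq-H_0\) and \(I\cap\mathcal B\). The substitution \(H_i=h_i\) kills \(I\cap\mathcal B\), so our relation is a multiple of \(\bq-h_0\).\hfill\(\square\)

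\subsection{Proof of Theorem~\ref{thm:unique}(ii)}

Suppose that \(\xi(c-s)=\xi(s)\) with \(\xi\ne0\). The field \(\cK\) is stable under \(s\mapsto c-s\). If \(c\in\ZZ\), we obtain a non-zero linear relation between the functions \eqref{eq:2d}, contrary to (i). So assume \(c\notin\ZZ\).

Let \(M_c=\{\varphi(c-s):\varphi\in M\}\). Clearing denominators, we find a non-zero function in \((\sum_i h_iM)\cap(\sum_i h_iM_c)\), for finitely many completing factors \(h_i\). For a suitable \(\sigma=\tau^m\), all the summands are simple \(\sigma\)-modules, by Lemma~\ref{lem:Galois}. Hence \(M\cong hM_c\) as \(\sigma\)-modules, for some completing factor \(h\).

By \eqref{eq:lines}, the multipliers at infinity are \((4j)^{-m}\) for \(M\) and \((4j)^m\) for \(M_c\). These two sets must be proportional. Comparing them in increasing order, we find that \(j(d+1-j)\) is independent of \(j\). This forces \(d=2\).

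For \(d=2\) we use the poles. Given a \(\sigma\)-module of functions with basis \(\mathbf b\), define the rational matrix \(T_n\) by
\[
\mathbf b(s-nm)=T_n(s)\,\mathbf b(s+nm).
\]
Consider the following property: for all large \(n\), the matrix \(T_n\) is a scalar function times a matrix that is regular and invertible at \(s=0\). It is unaffected by a change of basis and by multiplication by \(h\).

For the basis \((\zeta_0(s-1),\zeta_0(s))\) of \(M\), the one-step matrix given by \eqref{eq:rec2} is regular and invertible outside \(\ZZ\). As \(c\notin\ZZ\), the module \(M_c\) has the property, and hence so does \(M\).

The determinant of the one-step matrix is \(32s^2/(s-1)^2\). The product of these determinants telescopes, so \(\det T_n\) is regular and non-zero at \(0\) for large \(n\). Therefore \(T_n\) itself is regular and invertible at \(0\). This is impossible, because \(\zeta_{\ZZ^2}\) is regular at the negative integers and has a pole at every positive integer \cite{FK17}.\hfill\(\square\)

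\end{document}
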